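\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Selberg cycles as divided differences:\\
a short proof of the $q$-Racah connection formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mimachi proved that the connection coefficients of a Selberg type integral
are $q$-Racah polynomials, up to explicit factors. We give a short proof.
After rescaling, the contour relations between the cycles are the recurrence
for divided differences. The two fundamental systems are the diagonals of two
divided-difference tables with a common edge, and Newton's interpolation
formula gives the $q$-Racah sum term by term. No hypergeometric summation or
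transformation formula is used.
\end{abstract}

\section{The theorem}

Fix $m\ge1$, real points $z_1<z_2<z_3$, and complex numbers
$\la_1,\la_2,\la_3$ and $g=2\ga$. Let $T\subset\mathbb C^m$ be the complement
of the hyperplanes $t_i=t_j$ and $t_i=z_\nu$. Let $\mathcal L$ be the local
system on $T$ spanned by the branches of
\[
 u(t)=\prod_{i<j}(t_j-t_i)^{2\ga}
      \prod_{i=1}^m\prod_{\nu=1}^3(t_i-z_\nu)^{\la_\nu}.
\]
A \emph{chamber} is a component of $T\cap\mathbb R^m$. We give it the standard
orientation of $\mathbb R^m$ and load it with the section
$U=\prod|t_j-t_i|^{2\ga}\prod|t_i-z_\nu|^{\la_\nu}$. Number the intervals
\[
 (-\infty,z_1),\quad (z_1,z_2),\quad (z_2,z_3),\quad (z_3,\infty)
\]
by $0,1,2,3$. For nonnegative integers $n=(n_0,n_1,n_2,n_3)$ with sum $m$, let
$C_n$ be the sum of all loaded chambers that have $n_\nu$ coordinates in
interval $\nu$ for each $\nu$. We regard $C_n$ as a class in the locally finite
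homology $H_m^{\rm lf}(T,\mathcal L)$.

Write $\la_{12}=\la_1+\la_2$, and so on, and put
\[
 s(x)=\sin\pi x,\quad e(x)=e^{\pi\sqrt{-1}\,x},\quad
 [x]_k=\prod_{r=0}^{k-1}s(x+r\ga),\quad
 \bin Nk=\frac{[\ga]_N}{[\ga]_k[\ga]_{N-k}},
\]
\[
 q=e(g),\qquad \mu=\la_{123}+(m-1)\ga,\qquad
 \Delta_j=\prod_{0\le r\le m,\ r\ne j}s\bigl(\la_{23}+(j+r-1)\ga\bigr).
\]
With $(A;q)_l=\prod_{r=0}^{l-1}(1-Aq^r)$, the $q$-Racah polynomials \cite{AW}
are given for $0\le i,j\le m$ by the ${}_4\varphi_3$ series
\[
 W_i(j;A,B,C,m;q)=\sum_{l=0}^{\min(i,j)}
 \frac{(q^{-i},\,ABq^{i+1},\,q^{-j},\,Cq^{j-m};q)_l}
      {(q,\,q^{-m},\,Aq,\,BCq;q)_l}\,q^l .
\]
Our only hypothesis is that the denominators in the theorem are nonzero:
\begin{equation}\label{H}
 [\ga]_m\,[\la_1]_m\,[\la_2]_m\,[\mu]_m\,[\la_{23}]_{2m-1}\ne0 .
\end{equation}

\begin{theorem}[Mimachi \cite{M}]
For $0\le i\le m$ we have $C_{0,i,0,m-i}=\sum_{j=0}^m p_{ij}\,C_{m-j,0,j,0}$,
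where
\begin{align}
 p_{ij}&=(-1)^{i+j}\bin mi
 \frac{[\mu]_i\,[\la_2]_j\,[\la_1]_{m-j}}{[\la_1]_i\,\Delta_j}\;R_{ij},
 \label{p}\\
 R_{ij}&=\sum_{l=0}^{\min(i,j)}
 \frac{[-i\ga]_l\,[\la_{12}+(i-1)\ga]_l\,[-j\ga]_l\,[\la_{23}+(j-1)\ga]_l}
      {[\ga]_l\,[-m\ga]_l\,[\la_2]_l\,[\mu]_l}\label{R}\\
 &=W_i\bigl(j;\,e(2\la_2)q^{-1},\,e(2\la_1)q^{-1},\,
     e(2\la_{23})q^{m-1},\,m;\,q\bigr).\label{W}
\end{align}
\end{theorem}

This is Proposition 3.6 of \cite{M}, with common factors cancelled. It contains
the two main theorems of that paper, which concern the integral
\[
 \int\prod_{i<j}(t_j-t_i)^g\prod_i t_i^a(1-t_i)^b(t_i-z)^c\,dt_1\cdots dt_m .
\]
For generic exponents, the solutions of its differential equation are defined
in \cite{M} by regularizing a class in $H_m^{\rm lf}$ and integrating over it.
This operation is linear, so the theorem applies to the solutions. The classes
$C_{0,i,0,m-i}$ give the fundamental system at $z=0$ in both of the following
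cases.
\[
\begin{array}{c|c|c|c|c}
 &(z_1,z_2,z_3)&(\la_1,\la_2,\la_3)&
 \text{system given by }C_{m-j,0,j,0}&\text{result of \cite{M}}\\ \hline
 0<z<1&(0,z,1)&(a,c,b)&\text{at }z=1&\text{Theorem 2.3}\\
 z<0&(z,0,1)&(c,a,b)&\text{at }z=\infty&\text{Theorem 2.8}
\end{array}
\]

\paragraph{Previous work.}
The case $m=1$ is the Gauss--Kummer connection formula. Dotsenko and Fateev
\cite{DF1,DF2} developed the contour method for these integrals and computed
the matrix for $m=2$. For the link between such matrices and quantum
$6j$-symbols in conformal field theory, see for example \cite{FGP}.

The simplest complete proof of the theorem that I know is Mimachi's, and the
recent paper \cite{Ma} still quotes the result from him. He derives contour
relations, solves two recursions by induction, and passes through the cycles
$C_{m-i-k,i,k,0}$. The resulting sum is not \eqref{R}. He rearranges it into a
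very-well-poised ${}_8\varphi_7$, separately for $i+j\le m$ and $i+j\ge m$. He
then reaches \eqref{R} by two applications of Watson's transformation and three
of Sears' transformation.

Forrester and Rains \cite{FR} later computed a related matrix, which connects
the integrals over two adjacent intervals to a Frobenius basis. It is triangular
with product entries. Their proof uses the differential equation, asymptotics in
several parameter ranges, and the Dotsenko--Fateev integrals. On the algebraic
side, it is known that the $q$-Racah matrix factors into triangular matrices
through a ``split basis''. See Terwilliger \cite{T}, where the entries have
divided-difference form, and Rosengren \cite{R}. I borrow the idea of an
intermediate basis from these works.

\paragraph{What is new.}
The new point is that the rescaled cycles \emph{themselves} satisfy the
recurrence for divided differences (Step 1 below). There is therefore no
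recursion whose solution has to be guessed and verified. Moreover, passing
through the cycles $C_{0,0,l,m-l}$ gives \eqref{R} directly: the $l$th cycle
contributes the $l$th term. The ${}_8\varphi_7$ series, the case distinction and
all five transformations disappear. Nothing from \cite{FR,T,R} or from
representation theory is needed in their place.

Section 2 proves the two standard facts we use, and Section 3 proves the
theorem. The appendix is not part of the proof. It checks uniqueness and
recovers the other expressions for $p_{ij}$ stated in Section 2 of \cite{M}.

\section{Two standard lemmas}

The first lemma is the usual contour relation \cite{DF2,M}, that is, Cauchy's
theorem in one variable. Let $\ep_0,\dots,\ep_3$ be the unit vectors of
$\mathbb Z^4$, and put
\[
 X_n=[\ga]_{n_0}[\ga]_{n_1}[\ga]_{n_2}[\ga]_{n_3}\,C_n .
\]

\begin{lemma}\label{contour}
Let $n\in\mathbb Z_{\ge0}^4$ have sum $m-1$. Define $\theta_0=n_0\ga$ and
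$\theta_\nu=\theta_{\nu-1}+\la_\nu+(n_{\nu-1}+n_\nu)\ga$ for $\nu=1,2,3$. Then
\[
 \sum_{\nu=0}^3 s(\theta_\nu-\theta)\,X_{n+\ep_\nu}=0
 \qquad\text{for every }\theta\in\mathbb C .
\]
\end{lemma}

\begin{proof}
Fix a sign $\pm$. For $1\le h\le m$, let $M_h$ be the set of $t\in T$ such that
$\pm\operatorname{Im}t_h\le0$ and the other coordinates are real, with $n_\nu$
of them in interval $\nu$. This set is closed in $T$ and is an $(m+1)$-manifold
whose boundary is a union of chambers. Orient it so that these chambers get the
standard orientation. Load it with the section obtained from $U$ by replacing
the factors that involve $t_h$ by
\[
 \prod_{\nu}(z_\nu-t_h)^{\la_\nu}\prod_{i\ne h}(t_i-t_h)^{2\ga},
 \qquad\text{with all arguments in }\pm[0,\pi].
\]
On the boundary this section is $U$ times a factor $e(\pm\la_\nu)$ for each
$z_\nu<t_h$ and a factor $e(\pm2\ga)$ for each $t_i<t_h$.

A chamber of $C_{n+\ep_\nu}$ lies in $\partial M_h$ exactly when $t_h$ is one of
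its $n_\nu+1$ coordinates in interval $\nu$. Its coefficient in
$\sum_h\partial M_h$ is therefore
\[
 \sum_{r=0}^{n_\nu}
 e\Bigl(\pm\bigl(\la_1+\dots+\la_\nu+2\ga(n_0+\dots+n_{\nu-1}+r)\bigr)\Bigr)
 =e(\pm\theta_\nu)\,\frac{s((n_\nu+1)\ga)}{s(\ga)} .
\]
No other chambers occur, and a boundary is zero in homology. Multiplying by
$s(\ga)\prod_\nu[\ga]_{n_\nu}$ gives $\sum_\nu e(\pm\theta_\nu)X_{n+\ep_\nu}=0$.
Multiply these two relations by $e(\mp\theta)$ and subtract.
\end{proof}

A \emph{table} with nodes $x_0,\dots,x_m\in\mathbb C$ is a family of vectors
$F_{k,l}$, $0\le k\le l\le m$, that satisfies the divided-difference recurrence
\begin{equation}\label{dd}
 F_{k+1,l}-F_{k,l-1}=(x_l-x_k)\,F_{k,l}\qquad(k<l).
\end{equation}
The second lemma consists of the textbook formulas of Newton and Lagrange. We
include the proof to show that the first needs no assumption on the nodes.

\begin{lemma}
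In any table,
\begin{equation}\label{N}
 F_{i,i}=\sum_{l=k}^iF_{k,l}\prod_{r=k}^{l-1}(x_i-x_r)\qquad(k\le i).
\end{equation}
If the nodes are distinct, then also
\begin{equation}\label{L}
 F_{k,m}=\sum_{j=k}^m\frac{F_{j,j}}{\prod_{k\le r\le m,\ r\ne j}(x_j-x_r)} .
\end{equation}
\end{lemma}

\begin{proof}
Call the right side of \eqref{N} $S_k$. For $k<i$ put
$w_l=\prod_{r=k+1}^l(x_i-x_r)$. By \eqref{dd},
\[
 S_{k+1}-S_k=-F_{k,k}+\sum_{l=k+1}^i(w_{l-1}F_{k,l-1}-w_lF_{k,l})
 =-w_iF_{k,i}=0 .
\]
Hence $S_k=S_i=F_{i,i}$. So the polynomial
$\sum_{l=k}^mF_{k,l}\prod_{r=k}^{l-1}(x-x_r)$ takes the value $F_{j,j}$ at $x_j$
for $k\le j\le m$. Lagrange interpolation gives \eqref{L} for its coefficient of
$x^{m-k}$.
\end{proof}

\section{Proof of the theorem}

\paragraph{Step 1. Two tables.}
For $0\le k\le l\le m$ define
\begin{align*}
 F_{k,l}&=\frac{(-1)^k[\la_1]_k}{[\mu]_l\,[\ga]_{l-k}}\;X_{0,\,k,\,l-k,\,m-l},
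 & x_k&=s\Bigl(k\ga+\frac{\la_{12}-\ga}2\Bigr)^2,\\
 G_{k,l}&=\frac{(-1)^{l-k}[\la_2]_k[\la_1]_{m-l}}{[\ga]_{l-k}}\;
          X_{m-l,\,0,\,k,\,l-k},
 & y_k&=s\Bigl(k\ga+\frac{\la_{23}-\ga}2\Bigr)^2 .
\end{align*}
We claim that $F$ and $G$ are tables with nodes $x_k$ and $y_k$ respectively.
Since $s(A)^2-s(B)^2=s(A-B)s(A+B)$,
\begin{equation}\label{nodes}
\begin{aligned}
 x_l-x_k&=s((l-k)\ga)\,s(\la_{12}+(k+l-1)\ga),\\
 y_l-y_k&=s((l-k)\ga)\,s(\la_{23}+(k+l-1)\ga).
\end{aligned}
\end{equation}
Let $k<l$. Lemma \ref{contour} with $n=(0,k,l-k-1,m-l)$ and $\theta=\theta_0$
reads
\[
 s(\la_1+k\ga)\,X_{n+\ep_1}+s(\mu+(l-1)\ga)\,X_{n+\ep_3}
 =-s(\la_{12}+(k+l-1)\ga)\,X_{n+\ep_2}.
\]
Multiplied by $(-1)^{k+1}[\la_1]_k/([\mu]_l[\ga]_{l-k-1})$, this is \eqref{dd}
for $F$, term by term. Lemma \ref{contour} with $n=(m-l,0,k,l-k-1)$ and
$\theta=\theta_1$ reads
\begin{equation}\label{Grel}
 s(\la_2+k\ga)\,X_{n+\ep_2}-s(\la_1+(m-l)\ga)\,X_{n+\ep_0}
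 =-s(\la_{23}+(k+l-1)\ga)\,X_{n+\ep_3}.
\end{equation}
Multiplied by $(-1)^{l-k-1}[\la_2]_k[\la_1]_{m-l}/[\ga]_{l-k-1}$, this is
\eqref{dd} for $G$.

\paragraph{Step 2. Crossing the common edge.}
Both $F_{0,l}$ and $G_{l,m}$ are multiples of $X_{0,0,l,m-l}$. Since
$[\ga]_{m-l}=(-1)^l[\ga]_m/[-m\ga]_l$, the definitions give
\[
 F_{0,l}=\frac{(-1)^m[\ga]_m}{[\ga]_l\,[-m\ga]_l\,[\la_2]_l\,[\mu]_l}\;G_{l,m}.
\]
Expand $F_{i,i}$ in the $F_{0,l}$ by \eqref{N}. Then expand $G_{l,m}$ in the
$G_{j,j}$ by \eqref{L}; the $y_j$ are distinct by \eqref{H} and \eqref{nodes}.
The result is
\begin{equation}\label{main}
 F_{i,i}=\sum_{j=0}^m
 \frac{(-1)^m[\ga]_m\,G_{j,j}}{\prod_{0\le r\le m,\ r\ne j}(y_j-y_r)}
 \sum_{l=0}^{\min(i,j)}
 \frac{\prod_{r=0}^{l-1}(x_i-x_r)(y_j-y_r)}
      {[\ga]_l\,[-m\ga]_l\,[\la_2]_l\,[\mu]_l}.
\end{equation}

\paragraph{Step 3. Reading off the coefficients.}
By \eqref{nodes},
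$\prod_{r=0}^{l-1}(x_i-x_r)=(-1)^l[-i\ga]_l[\la_{12}+(i-1)\ga]_l$, and likewise
for $y$. So the inner sum in \eqref{main} is the sum \eqref{R}. By \eqref{nodes}
and the definitions,
\begin{align*}
 \prod_{0\le r\le m,\ r\ne j}(y_j-y_r)&=(-1)^{m-j}[\ga]_j[\ga]_{m-j}\,\Delta_j,\\
 F_{i,i}&=(-1)^i\frac{[\la_1]_i}{[\mu]_i}\,[\ga]_i[\ga]_{m-i}\,C_{0,i,0,m-i},\\
 G_{j,j}&=[\la_2]_j[\la_1]_{m-j}\,[\ga]_j[\ga]_{m-j}\,C_{m-j,0,j,0}.
\end{align*}
Substituting these into \eqref{main} gives \eqref{p}.

Finally, \eqref{W} is \eqref{R} in $q$-notation. From
$s(x)=\frac{\sqrt{-1}}2e(-x)(1-e(2x))$ we get
\begin{equation}\label{q}
 \frac{[x]_l}{[y]_l}=e\bigl(l(y-x)\bigr)\frac{(e(2x);q)_l}{(e(2y);q)_l}.
\end{equation}
The four arguments in the denominator of \eqref{R} add up to $2\ga$ more than
the four in the numerator. The exponential factors therefore combine to
$e(2l\ga)=q^l$, which gives \eqref{W}. \qed

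\appendix
\section{Complements}

Put $\la_0=-\la_{123}-2(m-1)\ga$. In this appendix we assume \eqref{H} and the
genericity condition under which \cite{M} defines the integrals. That condition
says that no $r\la_\nu+r(r-1)\ga$ with $0\le\nu\le3$, $1\le r\le m$, and no
$r(r-1)\ga$ with $2\le r\le m$, is an integer.

\paragraph{Uniqueness.}
We recall why the integrals over the $C_{m-j,0,j,0}$ are linearly independent,
so that the connection coefficients are well defined. An affine change of
variable makes $(z_1,z_2,z_3)=(0,1-w,1)$. Substitute $t=1-wv$ in interval $2$ and
$t=1-1/v$ in interval $0$. The integral becomes $w^{d_j}h_j(w)$, where $h_j$ is
holomorphic at $0$ and
\[
 d_j=j(\la_{23}+1)+j(j-1)\ga,\qquad
 h_j(0)=m!\,S_j(\la_3+1,\la_2+1)\,S_{m-j}(\la_0-1,\la_1+1).
\]
Here $S_N(\alpha,\beta)$ is the analytic continuation of the integral of
$\prod v_i^{\alpha-1}(1-v_i)^{\beta-1}\prod_{i<k}(v_k-v_i)^{2\ga}$ over
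$0<v_1<\dots<v_N<1$. Selberg's formula \cite{S} is
\[
 S_N(\alpha,\beta)=\frac1{N!}\prod_{r=0}^{N-1}
 \frac{\Gamma(\alpha+r\ga)\,\Gamma(\beta+r\ga)\,\Gamma(1+(r+1)\ga)}
      {\Gamma(\alpha+\beta+(N+r-1)\ga)\,\Gamma(1+\ga)} .
\]
Under our assumptions no argument of $\Gamma$ in $h_j(0)$ is an integer, so
$h_j(0)\ne0$. Also $d_j-d_k=(j-k)(\la_{23}+1+(j+k-1)\ga)\ne0$ for $j\ne k$. The
integrals thus have distinct leading exponents and are independent.

\paragraph{The prefactor in $q$-notation.}
The factor in front of $R_{ij}$ in \eqref{p} equals, as a meromorphic function of
the exponents,
\[
 \frac{[-m\ga]_i}{[\ga]_i}\cdot\frac{[\mu]_i}{[\la_1]_i}\cdot
 \frac{[\la_1]_m}{[\la_{23}+j\ga]_m}\cdot
 \frac{[\la_2]_j}{[-\la_1-(m-1)\ga]_j}\cdot
 \frac{s(\la_{23}+(2j-1)\ga)}{s(\la_{23}+(j-1)\ga)} .
\]
Apply \eqref{q} to each ratio. The exponential factors multiply to
$q^i\,e\bigl(-(m+j)\la_1+(m-i-j)\la_2+(m-i)\la_3\bigr)$, and we obtain the second
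form displayed in \cite[Proposition 3.6]{M}.

\paragraph{Mimachi's intermediate sums.}
Our proof bypasses the sums in Theorems 2.2 and 2.7 of \cite{M}, but they also
follow from \eqref{L}. Put
\[
 E^N_k(\alpha,\beta,\delta)=
 \frac{(-1)^k[\alpha]_{N-k}\,[\beta]_k}
      {\prod_{0\le r\le N,\ r\ne k}s(\delta+(k+r-1)\ga)} .
\]
Fix $n_0+n_1+n_2+N=m$. By Lemma \ref{contour} with $\theta=\theta_1$, the classes
$X_{n_0+N-l,\,n_1,\,n_2+k,\,l-k}$ satisfy \eqref{Grel} with $m$ replaced by $N$
and with $\la_1,\la_2,\la_{23}$ replaced by
\[
 \alpha=\la_1+(n_0+n_1)\ga,\qquad \beta=\la_2+(n_1+n_2)\ga,\qquad
 \delta=\la_{23}+(n_1+2n_2)\ga .
\]
They therefore give a table $G$ as in Step 1, with distinct nodes by \eqref{H}.
Formula \eqref{L} for its entry $G_{0,N}$ empties interval $3$:
\[
 C_{n_0,n_1,n_2,N}=\sum_{k=0}^N\bin{n_0+N-k}{n_0}\bin{n_2+k}{n_2}
 E^N_k(\alpha,\beta,\delta)\,C_{n_0+N-k,\,n_1,\,n_2+k,\,0}.
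\]
Up to an overall sign, the relation for $\theta=\theta_3$ is the relation for
$\theta=\theta_1$ with intervals $1$ and $3$ interchanged,
$\la_1\leftrightarrow\la_0$ and $\la_2\leftrightarrow\la_3$. With these changes
the same formula empties interval $1$. Apply the two formulas to
$C_{0,i,0,m-i}$ in either order. By uniqueness,
\begin{align*}
 p_{ij}&=\sum_{k+l=j}\bin{m-j}{i-l}\bin jl\,
   E^{m-i}_k\bigl(\la_1+i\ga,\ \la_2+i\ga,\ \la_{23}+i\ga\bigr)\\
 &\hspace{9em}\times
   E^i_l\bigl(\la_0+(m-i-k)\ga,\ \la_3+k\ga,\ \la_{23}+2k\ga\bigr)\\
 &=\sum_{k+l=j}\bin{m-j}{i-k}\bin jk\,
   E^i_k\bigl(\la_0+(m-i)\ga,\ \la_3+(m-i)\ga,\ \la_{23}+(m-i)\ga\bigr)\\
 &\hspace{9em}\times
   E^{m-i}_l\bigl(\la_1+(i-k)\ga,\ \la_2+k\ga,\ \la_{23}+2k\ga\bigr),
\end{align*}
where the lower index of each $E$ lies between $0$ and its upper index. These
are the two formulas of \cite[Proposition 3.3]{M}. The specializations in
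Section 1 turn them into Theorems 2.2 and 2.7 of that paper.

\end{document}
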